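# Ultraviolet Expansion of the Flow from Super-Liouville Theory to the Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-volume behaviour of the thermodynamic Bethe ansatz (TBA) equations proposed by Ahn, Kim, Rim and Zamolodchikov for the supersymmetric sinh-Gordon model with spontaneously broken supersymmetry. For every coupling, in both the Neveu-Schwarz (NS) and Ramond (R) sectors, we prove that they reproduce the super-Liouville reflection amplitudes to all orders in $1/\ln R$, with the conjectured mass-coupling relation and vacuum energy. Away from the self-dual point we also obtain, in closed form, the first power correction to the reflection formula. The same argument proves the Liouville formula for the ordinary sinh-Gordon TBA.

## 1 Introduction

The TBA connects the $S$-matrix of an integrable model with the conformal field theory at its ultraviolet (UV) fixed point. When that theory is rational, the pseudo-energies develop a constant plateau and the finite-size corrections are powers of the circumference $R$. When it is of Liouville type, the corrections are logarithmic. A. and Al. Zamolodchikov argued that they follow from a quantization condition built from the reflection amplitude, and tested this numerically in the sinh-Gordon model [1].

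Ahn, Kim, Rim and Al. Zamolodchikov applied this idea to the $N=1$ model with superpotential $-8\pi\mu\sinh b\phi$, which flows from super-Liouville theory to the critical Ising model [2]. They conjectured the Goldstino $S$-matrix and the relation between $\mu$ and the mass scale $M$. Their evidence was a numerical fit of three Taylor coefficients of the reflection phase at five couplings. The recent extensions to parafermionic flows [3, 4] also rest on numerical comparison.

On the analytic side, Al. Zamolodchikov wrote the sinh-Gordon TBA as a functional relation [5] and solved its conformal limit by a generalized Mathieu equation [6], an approach developed in [7]. Teschner obtained the sinh-Gordon quantization condition from the conformal limit of the $Q$-functions [8], and power corrections in that model are discussed in [5, 9]. For the Lee-Yang model, which has a constant plateau, Bajnok recently evaluated the first power correction from the tails of the kink solutions [10]. We know of no derivation with a controlled remainder in the Liouville or super-Liouville case, and of no calculation of the power correction for the flow of [2].

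In this paper we supply both. We construct exact kink solutions from a linear differential system, glue a kink to its mirror image, and prove that the true solution lies close to the result. The reflection quantization condition appears as the condition for the two pieces to fit.

Several ingredients are adapted from earlier work. Our differential system is modelled on [6] and on the squared potentials used for supersymmetric and coset theories [11]. Pairing the linearized TBA with its scale derivative is due to Bajnok and Janik [12]. Splitting the resulting integral at the centre follows an idea of Rutkevich described in [10]. Fixed-point methods for TBA equations appear in [13].

Our results concern the TBA equations. We do not construct the field theory or derive its $S$-matrix from the Lagrangian.

## 2 Goldstino $S$-matrix and TBA

The left-right amplitude proposed in [2] is
$$S(\theta)=\frac{\sinh\theta-i\sin\pi B}{\sinh\theta+i\sin\pi B},\qquad B=\frac{b^2}{1+b^2}.$$
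It is invariant under $b\to1/b$, so we fix $0<b\le1$ and put
$$Q=b+1/b,\quad a=1-2B,\quad \kappa=1+b^2,\quad r=MR,\quad L=\ln(2/r).$$
The two sectors are labelled by
$$(\eta,j,c_0)=(1,1,\tfrac32)\ \ \text{(NS)},\qquad(\eta,j,c_0)=(-1,\tfrac12,0)\ \ \text{(R)}.$$

Functions carry an index $\sigma=\pm$ for the two chiralities, and $J$ exchanges the components. Scalar functions act componentwise, and $\langle f,g\rangle=\int f\cdot g\,d\theta$. With $d_\sigma=\frac r2e^{-\sigma\theta}$ and $\ell(\epsilon)=\ln(1+\eta e^{-\epsilon})$, the TBA reads
$$\epsilon=d-\varphi*J\ell(\epsilon),\qquad c_{\rm eff}=\frac3{\pi^2}\langle d,\ell(\epsilon)\rangle,\qquad
\varphi(\theta)=\frac2\pi\frac{\sin\pi B\cosh\theta}{\cosh2\theta-\cos2\pi B}.\tag{1}$$
The kernel has integral one and lies between two positive multiples of $e^{-|\theta|}$. By a solution we mean a continuous real solution which is bounded below (NS) or positive (R).

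We will use the functional form of (1), as in [5]. Let $f$ be analytic in the strip $|{\rm Im}\,\theta|\le\pi/2$ and real on the real axis. Define
$$\epsilon[f]=-\sum_\pm f(\theta\pm\tfrac{i\pi a}2),\qquad m[f]=\sum_\pm Jf(\theta\pm\tfrac{i\pi}2),\qquad\rho[f]=\ell(\epsilon[f])-m[f].$$
If $f+d/(2\sin\pi B)$ grows at most linearly in the strip, the residue theorem gives
$$f+\frac d{2\sin\pi B}=\frac1{2\pi\cosh}*Jm[f],\qquad\text{and hence}\qquad\epsilon[f]=d-\varphi*Jm[f].\tag{2}$$
Thus $\rho[f]$ measures the failure of $\epsilon[f]$ to solve (1).

## 3 Quantization Condition and Power Correction

Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The super-Liouville reflection amplitudes [14] are $-\eta e^{i\Theta(P)}$, where
$$e^{i\Theta(P)}=\Big(\frac{\pi\mu}2\gamma(\tfrac\kappa2)\Big)^{-2iP/b}\frac{\Gamma(j+ibP)\Gamma(j+iP/b)}{\Gamma(j-ibP)\Gamma(j-iP/b)}.$$
The quantization condition and the mass-coupling relation of [2] are
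$$\Theta(P)=j\pi+2QP\ln\frac R{2\pi},\qquad\frac\pi2\mu b^2\gamma(\tfrac\kappa2)=\Big(\frac{\pi BM}{8\sin\pi B}\Big)^\kappa.\tag{3}$$
To eliminate $\mu$, define
$$g(P,\lambda)=\Gamma(j+ibP)\Gamma(j+iP/b)\,b^{iP(1/b-b)}(\lambda/2)^{-iPQ},\qquad\lambda_0=\frac r{8Q\sin\pi B}.$$
Then (3) becomes
$$\arg g(P,\lambda_0)=j\pi/2,\tag{4}$$
with the argument continued from zero at $P=0$. The left side is $PQL$ plus an odd analytic function of $P$ that does not depend on $r$. For small $r$ there is therefore a unique small root $P=P(r)$, and
$$PQL=j\pi/2+O(1/L),\qquad r\,dP/dr=O(L^{-2}).$$

For $b<1$ put
$$\tau(P)=\frac{2\Gamma(b^2)}{\gamma(\kappa/2)}\times
\begin{cases}\dfrac{\Gamma(\frac{1-b^2}2+ibP)}{\Gamma(\frac{1+b^2}2+ibP)}&\text{(NS)}\\[3mm]
\dfrac{ibP\,\Gamma(-\frac{b^2}2+ibP)}{\Gamma(1+\frac{b^2}2+ibP)}&\text{(R)}\end{cases}\tag{5}$$
and for $b=1$ put $\tau=0$.

**Theorem.** *In either sector, for all sufficiently small $r$, Eq. (1) has exactly one solution. With $P=P(r)$ given by (4), and for every $\nu>0$,*
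$$c_{\rm eff}=c_0-12P^2+\frac{3r^2}{4\pi\sin\pi B}-r\frac{d\Psi}{dr}+O(r^{3+b^2-\nu}),\tag{6}$$
*where the derivative acts also on $P(r)$, and*
$$\Psi=\frac{12\sin\pi b^2}{\pi\kappa}\Big(\frac{Br}{16\sin\pi B}\Big)^{2+2b^2}\tau(P)\tau(-P).\tag{7}$$

The first three terms are the formula tested in [2], including the vacuum energy $\mathcal E_0=M^2/(8\sin\pi B)$. The fourth term is new. For $b<1$ it has exact order $r^{2+2b^2}$ in the NS sector and $r^{2+2b^2}/L^2$ in the R sector, so it dominates the remainder. The proof occupies the next two sections and takes no input from conformal field theory.

## 4 Kink Solutions

Consider the system $\psi'(y)=\mathcal A(w)\psi(y)$, where $w=\alpha+\beta$, $\alpha=ue^{by}$, $\beta=ve^{-y/b}$, and
$$\mathcal A=\begin{pmatrix}0&1\\w^2-P^2&0\end{pmatrix}\ \text{(NS)},\qquad
\mathcal A=\begin{pmatrix}-w&P\\-P&w\end{pmatrix}\ \text{(R)}.$$
Conjugation by $\Pi=1$ (NS) or $\Pi=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ (R) reverses the sign of $w$. We have $\det\Pi=1$ and $\Pi^2=\eta$.

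Where $w$ is large, the system can be brought to the form
$$\chi'=(-w\Sigma_3+\mathcal R)\chi,\tag{8}$$
with $\Sigma_i$ the Pauli matrices. In the NS sector we vary the constants in the WKB solutions $(2w)^{-1/2}e^{\mp\int w}$. In the R sector we put $\psi=(1+q\Sigma_1)\chi$ with $q=P/2w$. The results are, respectively,
$$\mathcal R=\frac{P^2+w^{1/2}(w^{-1/2})''}{2w}\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
\mathcal R=(1+q\Sigma_1)^{-1}(Pq\Sigma_3-q'\Sigma_1).$$
Both are integrable at infinity. Wherever ${\rm Re}\,w\ge0$, the $n$-th term of the Volterra series for (8), relative to the leading exponential, is bounded by $(\int|\mathcal R|)^n/n!$. An integrable addition to $w$ changes this bound only by constants.

The Volterra series defines solutions $\mathcal U(u,v)$ and $\mathcal V(u,v)$, normalized at $y\to+\infty$ and $y\to-\infty$ by
$$\begin{aligned}
&\mathcal U\sim\frac{e^{-\alpha/b}}{\sqrt{2\alpha}}(1,-\alpha),&&\mathcal V\sim\frac{e^{-b\beta}}{\sqrt{2\beta}}(1,\beta)&&\text{(NS)},\\
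&\mathcal U\sim e^{-\alpha/b}(1,0),&&\mathcal V\sim e^{-b\beta}(0,1)&&\text{(R)}.
\end{aligned}\tag{9}$$
These asymptotics hold for $|\arg u|\le\pi/2$ and $|\arg v|\le\pi/2$ respectively. A complex shift of $y$ rescales $u$ and $v$. Hence $\mathcal U$ extends to an entire function of $(\ln u,v,P)$, and $\mathcal V$ to an entire function of $(u,\ln v,P)$.

With $\Pi_+=1$ and $\Pi_-=\Pi$, define
$$X_\sigma=\det\big[\mathcal U(u,\sigma v),\ \Pi_\sigma\mathcal V(\sigma u,v)\big].$$
By translation invariance, $X_\sigma$ depends only on $P$ and $\lambda=u^{1-B}v^B$. We write $\lambda=\lambda_0e^\theta$, and take $u=v=\lambda$ unless stated otherwise. From now on $\nu>0$ is small and fixed. Constants $C$ in exponents depend only on $b$, while other constants may depend on $\nu$.

We need four properties of $X$.

**(A) Functional relation.**
$$X_\sigma(\theta+\tfrac{i\pi}2)X_\sigma(\theta-\tfrac{i\pi}2)=1+\eta X_{-\sigma}(\theta+\tfrac{i\pi a}2)X_{-\sigma}(\theta-\tfrac{i\pi a}2).$$

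*Proof.* For $\lambda>0$, the four vectors
$$U_1=\mathcal U(i\lambda,i\sigma\lambda),\quad U_2=\Pi\,\mathcal U(-i\lambda,-i\sigma\lambda),\quad V_1=\Pi_\sigma\mathcal V(i\sigma\lambda,i\lambda),\quad V_2=\Pi_{-\sigma}\mathcal V(-i\sigma\lambda,-i\lambda)$$
solve the same system. Write $[\,,]$ for the determinant and put $n=\eta^{(1-\sigma)/2}$. By definition,
$$\begin{aligned}
[U_1,V_1]&=X_\sigma(\theta+\tfrac{i\pi}2),&[U_2,V_2]&=nX_\sigma(\theta-\tfrac{i\pi}2),\\
[U_1,V_2]&=X_{-\sigma}(\theta+\tfrac{i\pi a}2),&[U_2,V_1]&=\eta nX_{-\sigma}(\theta-\tfrac{i\pi a}2).
\end{aligned}$$
Eq. (9) gives $[U_1,U_2][V_1,V_2]=n$. The claim is now the Plücker identity
$$[U_1,V_1][U_2,V_2]-[U_1,V_2][U_2,V_1]=[U_1,U_2][V_1,V_2].\qquad\square$$

**(B) Large $\lambda$.** *Uniformly for $|\arg\lambda|\le\pi/2$ and complex $|P|\le\nu$,*
$$\ln X_+=\frac{\pi(c_0/12-P^2)}{2Q\lambda\sin\pi B}+O(\lambda^{-2}),\qquad
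X_-=e^{-2Q\lambda}(1+o(1))\times\begin{cases}\sqrt2&\text{(NS)}\\P\sqrt{\pi/(Q\lambda)}&\text{(R)}.\end{cases}$$

*Proof.* For $\sigma=+$ we have $w=\lambda\omega$ with $\omega=e^{by}+e^{-y/b}>0$. Eq. (8) holds on the whole line, so
$$X_+=1-\int\mathcal R_{11}\,dy+O(\lambda^{-2}).$$
In the R sector the integral is $\lambda^{-1}\int P^2/(2\omega)$ to this order. In the NS sector it has the additional term $-\lambda^{-1}\int\omega'^2/(8\omega^3)$. Now $\int\omega^{-1}=\pi/(Q\sin\pi B)$. Integration by parts with $\omega''=(b-1/b)\omega'+\omega$ gives $\int\omega'^2/\omega^3=\frac12\int\omega^{-1}$. This proves the first formula.

For $\sigma=-$ we have $w=\lambda W'$, where $W=e^{by}/b+be^{-y/b}$ has its minimum at $y=0$ and $W(0)=W''(0)=Q$. We use (8) for $|y|>|\lambda|^{-1/2}$ and the original system in between.

In the NS sector, rescale $y$ by $|\lambda|^{1/2}$. On the outer regions $\mathcal R$ converges in $L^1$ to its value for $w=Q\lambda y$, and the Volterra series converge term by term. After multiplication by $e^{Q\lambda}$, the two solutions approach the solutions of $\psi''=(Q\lambda y)^2\psi$ which equal $\sqrt{|y|/2\pi}\,K_{1/4}(Q\lambda y^2/2)$ on $y>0$ and on $y<0$ respectively. Their Wronskian is $\sqrt2$.

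In the R sector, the integrals of $|\mathcal R|$ over the outer regions and of $|P|$ over the inner one are $O(P\lambda^{-1/2})$. The part of $\mathcal R$ which is not linear in $P$ has integral $O(P^2\lambda^{-1}\ln\lambda)$. Up to an error of this last order, $e^{2Q\lambda}X_-$ therefore equals its term linear in $P$. First-order perturbation theory gives
$$X_-\big|_{P=0}=0,\qquad\partial_PX_-\big|_{P=0}=\int e^{-2\lambda W(y)}dy.\tag{10}$$
The saddle point at $y=0$ gives the stated result. $\square$

**(C) Small $\lambda$.** *For a function $F(P)$ let*
$$\{F\}_\pm=\frac{F(P)-F(-P)}{2\pi iP}\ \ \text{(NS)};\qquad
\{F\}_+=\frac{F(P)+F(-P)}{2\pi},\quad\{F\}_-=\frac{F(P)-F(-P)}{2\pi i}\ \ \text{(R)}.$$
*Uniformly for bounded $\arg\lambda$ and complex $|P|\le\nu$,*
$$X_\sigma=X^0_\sigma+X^1_\sigma+O(|\lambda|^{2-C\nu}),\qquad X^0_\sigma=\{g\}_\sigma,\quad X^1_\sigma=\sigma(b\lambda/2)^\kappa\{g\tau\}_\sigma.$$

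*Proof.* By the maximum principle it suffices to take $|P|=\nu$. We evaluate the determinant at $y=0$. On $y\ge0$ we treat $\beta$ as a perturbation of $\mathcal U$, and on $y\le0$ we treat $\alpha$ as a perturbation of $\mathcal V$. For complex $\lambda$, the integration path follows the line on which the dominant exponential is positive and ends with a bounded vertical segment.

Between the two walls, $|\alpha|=1$ and $|\beta|=1$, the unperturbed propagators are $O(|\lambda|^{-C\nu})$. We suppress this factor below. Beyond the walls the Volterra kernels are integrable. Put $z=b\beta$, $k=ibP$ and $\xi=\sigma(b\lambda)^\kappa$, and suppose first that $b<1$. Formula 6.576.5 of [15] and Gauss's summation theorem give
$$\mathcal M(k)\equiv\int_0^\infty z^{-b^2}K_k(z)I_k(z)\,dz=\frac{2^{-\kappa}\Gamma(b^2)}{\gamma(\kappa/2)}\,\frac{\Gamma(1-\kappa/2+k)}{\Gamma(\kappa/2+k)}.$$

*NS sector.* The unperturbed solutions are $(\pi b)^{-1/2}K_{iP/b}(\alpha/b)$ and $(b/\pi)^{1/2}K_k(z)$. Their leading terms at small argument are plane waves $e^{\pm iPy}$, and the Wronskian of these terms is $X^0$.

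On $y\ge0$ the perturbation $2\sigma\alpha\beta+\beta^2$ is $O(\lambda^2)$. Thus at $y=0$, up to $O(\lambda^2)$, the solution $\mathcal U$ equals its two plane waves. To the same accuracy these may be replaced by multiples of $I_{\pm k}(z)$.

On $y\le0$ the perturbation $2\sigma\alpha\beta+\alpha^2$ is $O(\lambda^\kappa)$ up to the wall, so first order suffices. It multiplies the Wronskian of $\mathcal V$ with $I_{\pm k}$ by $1+2\xi\mathcal M(\pm k)+O(\lambda^2)$. This is the claim, with $\tau=2^{\kappa+1}\mathcal M(k)$.

*R sector.* The combinations $\psi_\pm=\psi_1\mp i\psi_2$ obey $\psi_\pm'=\pm iP\psi_\pm-w\psi_\mp$. In this basis the unperturbed solutions are
$$\sqrt{2\alpha/(\pi b)}\,K_{\frac12\mp iP/b}(\alpha/b),\qquad\mp i\sqrt{2z/\pi}\,K_{\frac12\pm k}(z).$$
The matrix $\Pi$ multiplies $\psi_\pm$ by $\mp i$, and the leading terms again give $X^0$.

To remove the terms of order $\lambda$, put $\hat\psi_\pm=\psi_\pm+q_\pm\psi_\mp$. Here $q_\pm$ is the linear combination of $\alpha$ and $\beta$ which solves $q_\pm'\mp2iPq_\pm=w$. Then
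$$\hat\psi_\pm'=\pm iP\hat\psi_\pm-q_\pm w\psi_\pm,$$
and determinants at $y=0$ change by a factor $1+O(\lambda^2)$. Between $y=0$ and the right wall, $\beta$ changes $q_\pm w$ by $O(\lambda^2)$. Near and beyond that wall, $\beta$ itself is $O(\lambda^2)$. So $\hat{\mathcal U}(0)$ equals its plane waves up to $O(\lambda^2)$.

For $\mathcal V$, take its determinant with the unperturbed solution $\sqrt z\,(I_{k+1/2},I_{k-1/2})$. The perturbation multiplies this by
$$1+\xi\int_{b\lambda}^\infty z^{-b^2}\big(K_{k-\frac12}I_{k-\frac12}+K_{k+\frac12}I_{k+\frac12}\big)dz+O(\lambda^2).$$
The lower limit contributes one term larger than $\lambda^2$, which comes from the leading power $z^{2k-1}$ of the first product. It corresponds to the term $-\sigma\alpha\psi_-/(b-2iP)$ in $\psi_+$, and it is cancelled in $\hat\psi_+$ by the $\alpha$ part of $q_+\psi_-$. What remains is the analytically continued integral. Hence $\tau=2^\kappa[\mathcal M(k-\frac12)+\mathcal M(k+\frac12)]$, which equals (5). The component $\hat\psi_-$ follows from $P\to-P$.

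For $b=1$, the estimate for $\mathcal U$ applies also to $\mathcal V$ in both sectors. $\square$

Now let $P=P(r)$ and $h=(1-\nu)L$. By (4), the leading term is
$$X^0_\pm=\frac{g_0\sin\vartheta}{\pi P}\ \ \text{(NS)},\qquad(X^0_+,X^0_-)=\frac{g_0}\pi(\cos\vartheta,\sin\vartheta)\ \ \text{(R)},\qquad\vartheta=\frac{j\pi}2-PQ\theta,\tag{11}$$
where $g_0=|g(P,\lambda_0)|$.

**(D) Absence of zeros.** *For small $r$, $X_\sigma$ has no zeros in the half-strip ${\rm Re}\,\theta\ge-h-1$, $|{\rm Im}\,\theta|\le\pi/2$. In the part with ${\rm Re}\,\theta\le L$ it satisfies $L^{-C}\le|X_\sigma|\le L^C$.*

*Proof.* In the R sector we work with $X_-/P$, to which the error bound in (C) also applies. Take $T$ large and independent of $r$. For ${\rm Re}\,\theta\le L-T$, the leading term (11) is bounded away from zero and the correction is $O(e^{-T})$. For ${\rm Re}\,\theta\ge L+T$ we use (B).

The remaining values of $\lambda$ lie in a fixed compact set. Since $P(r)\to0$, it suffices to exclude zeros at $P=0$ for ${\rm Re}\,\lambda\ge0$, $\lambda\ne0$.

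In the NS sector, a zero with ${\rm Re}\,\lambda>0$ would give a decaying solution with
$$\int|\psi_1'|^2+\lambda^2\int(e^{by}+\sigma e^{-y/b})^2|\psi_1|^2=0.$$
This is impossible, since $\lambda^2$ is not a negative number. For imaginary $\lambda$, property (A) gives $|X_\sigma|\ge1$.

In the R sector $X_+=1$ at $P=0$, and (10) equals $e^{-2Q\lambda}\int_0^\infty e^{-2\lambda t}n(t)\,dt$. Here $n(t)$ is the sum of $1/|W'|$ over the two roots of $W=Q+t$. Because $W$ is strictly convex, $n(t)$ decreases strictly to zero. For real $\lambda$ the integral is positive. Otherwise its imaginary part is the sine transform of a strictly decreasing function, which cannot vanish. $\square$

We call $x=\ln X$ the kink, choosing the branch that is real on the real axis. By (A) and (D), $\rho[x]=0$ for $\theta\ge-h-1$.

## 5 TBA Analysis

We write $F\lesssim G$ for $|F|\le{\rm const}\cdot r^{-C\nu}G$, so that powers of $L$ are absorbed. Let $D=r\,d/dr$ act at fixed $\theta$ and $h$, through $\lambda$ and $P(r)$. The estimates (B) and (C) are uniform in complex domains, so Cauchy's formula allows us to differentiate them in the interior.

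**Gluing.** Let $\bar f_\sigma(\theta)=f_{-\sigma}(-\theta)$ denote the mirror image of $f$. Put
$$x^0=\ln X^0,\qquad\delta=x-x^0,\qquad\delta^1=X^1/X^0.$$
Eq. (11) shows that $\bar x^0=x^0$. This is the role of the quantization condition (4): it makes the kink and its mirror image agree in the central region.

Insert (C) into (A) at fixed small $P$ and let $\theta\to-\infty$. The coefficients of $\lambda^0$ and $\lambda^\kappa$ are periodic in $\theta$, so each satisfies its own identity. Thus $\rho[x^0]=0$, and $\delta^1$ solves the linearized equation
$$m[f]=\ell'(\epsilon[x^0])\,\epsilon[f].\tag{12}$$
So do $\bar\delta^1$ and $Dx^0$. For $|{\rm Re}\,\theta|\le h+1$ and $|{\rm Im}\,\theta|\le\pi$, property (C) gives $\delta=O(r^\nu)$ and
$$\delta\lesssim|re^\theta|^\kappa,\qquad\delta-\delta^1\lesssim|re^\theta|^2.\tag{13}$$
The $D$-derivatives obey the same bounds (13).

Take the function equal to $\bar x$, $\ x^0+\delta+\bar\delta$ and $x$ in the regions ${\rm Re}\,\theta<-h$, $\ |{\rm Re}\,\theta|<h$ and ${\rm Re}\,\theta>h$ respectively. Add to it $f_c+\bar f_c$, where
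$$f_c(\theta)=-\frac1{2\pi i}\int_{h-i\pi}^{h+i\pi}\frac{\bar\delta(t)\,e^{-(t-\theta)^2}}{t-\theta}\,dt.$$
The Cauchy integrals cancel the two jumps. The result $\tilde x$ is analytic in the strip, real on the real axis and mirror symmetric. Deforming the contour when $\theta$ is close to it, we get $f_c\lesssim r^{2\kappa}e^{-({\rm Re}\,\theta-h)^2/2}$.

Write $\tilde\epsilon$, $\tilde m$ and $\tilde\rho$ for $\epsilon[\tilde x]$, $m[\tilde x]$ and $\rho[\tilde x]$. The functions $x^0$, $x^0+\delta$ and $x^0+\bar\delta$ all satisfy $\rho=0$. Hence $\rho[x^0+\delta+\bar\delta]$ is a mixed second difference of $\ell$, and it is bounded by the product of the two tails. Using (B) and (D) to bound the derivatives of $\ell$, we obtain
$$\tilde\rho,\ D\tilde\rho\ \lesssim\ r^{2\kappa}\exp\big[-\tfrac13\max(|\theta|-h,0)^2\big].\tag{14}$$

Our choice of $\lambda_0$ gives $2Q\lambda=d_-/(2\sin\pi B)$. By (B), Eq. (2) therefore applies to $\tilde x$:
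$$\tilde\epsilon=d-\varphi*J\tilde m.\tag{15}$$
Next take the $+$ component of the first equation in (2), and compare the coefficients of $e^{-\theta}$ as $\theta\to\infty$. This gives
$$\frac1\pi\int e^\theta\tilde m_-\,d\theta=\frac{4\pi}r\Big(\frac{c_0}{12}-P^2\Big)+\frac r{4\sin\pi B}.$$
By mirror symmetry we have the exact identity
$$\frac3{\pi^2}\langle d,\tilde m\rangle=c_0-12P^2+\frac{3r^2}{4\pi\sin\pi B}.\tag{16}$$

**The exact solution in the NS sector.** By (B) and (D), $\tilde\epsilon\ge-C\ln L$. Since $|\ell'(\epsilon)|=1/(1+e^\epsilon)$, the right side of (1) has Lipschitz constant at most $1-L^{-C}$ on the unit ball around $\tilde\epsilon$ in the supremum norm. By (15) it moves $\tilde\epsilon$ by $-\varphi*J\tilde\rho$. It therefore has a fixed point with
$$\|\epsilon-\tilde\epsilon\|_\infty\lesssim r^{2\kappa}.\tag{17}$$
Any two solutions have a bounded difference and a common lower bound. The same contraction argument shows that they coincide.

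**The exact solution in the R sector.** Here $\ell'$ is unbounded, so we change variables. Put
$$\zeta=\ln(e^\epsilon-1),\qquad H(t)=1-e^{-t},\qquad p=-\ell(\epsilon)=\ln(1+e^{-\zeta}),\qquad p^*=\varphi*Jp.$$
Eq. (1) becomes $\zeta=\mathcal T(\zeta)\equiv\ln(e^{d+p^*}-1)$. The derivative of $\mathcal T$ is $-N$, where
$$Nf=\frac{\varphi*J(H(p)f)}{H(d+p^*)},\qquad 1-N1=\frac{\varphi*Je^{-p}-e^{-d-p^*}}{H(d+p^*)}\ge0.\tag{18}$$
The operator $N$ is positive, and the inequality is Jensen's. A bounded change of $\zeta$ of size $s$ multiplies the kernel of $N$ by a factor between $e^{-2s}$ and $e^{2s}$. So $N$ depends on $\zeta$ in a Lipschitz way.

We claim that, for small $r$,
$$N1\le1-t\ \text{ on the half-lines }d_\sigma\le1\quad\Longrightarrow\quad\|N^2\|\le1-t/2.\tag{19}$$
On those half-lines this follows from $N^21\le N1$. A point with $d_\sigma>1$ is at distance at least $2L$ from the set $d_{-\sigma}>1$, and its denominator in (18) exceeds $H(1)$. The kernel therefore gives that set a weight $O(e^{-2L})<\frac12$, which proves (19). The same proof applies to averages of such operators.

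*Uniqueness.* Every solution satisfies $\epsilon\ge d$. For any $\epsilon\ge d$, the bounds $p\le-\ell(d)$ and $\varphi(\theta)\le{\rm const}\,e^{-\sigma\theta}$ give $p^*\le C_rd$. Two solutions thus have a bounded ratio. Since $|\epsilon\,\ell'(\epsilon)|\le1$, their functions $p$ have a bounded difference, and hence so do their functions $\epsilon$ and $\zeta$. On the segment joining them, (18) gives
$$1-N1\ge e^{-p^*}H(d)/H(d+p^*),$$
which has a positive lower bound where $d_\sigma\le1$. Applying (19) to the average of $N$ over the segment shows that the two solutions coincide.

*Existence.* We evaluate $N$ at $\tilde\epsilon$, with corresponding variable $\tilde\zeta$. Property (A) gives $H(\epsilon[x]_\sigma)=|X_{-\sigma}(\theta+i\pi/2)|^2$. By (B) and (D), $H(\tilde\epsilon_\sigma)$ is therefore comparable to $\min(1,e^{L-\sigma\theta})$, up to powers of $L$. From (14) and (15),
$$d+p^*-\tilde\epsilon=-\varphi*J\tilde\rho\lesssim r^{2\kappa}\min(1,e^{L-|\theta|}).$$
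It follows that $\|\mathcal T(\tilde\zeta)-\tilde\zeta\|_\infty\lesssim r^{2\kappa}$, and that $p^*_\sigma=O(\ln L)$ where $d_\sigma\le1$.

With $G(t)=e^{-t}-1+t\ge0$, the numerator of $1-N1$ is at least
$$e^{-p^*_\sigma(\theta)}\int\varphi(\theta-\theta')\,G\big(p_{-\sigma}(\theta')-p^*_\sigma(\theta)\big)\,d\theta'.$$
On $[-h,h]$ we have $e^{-p_{-\sigma}}=|X^0_\sigma(\theta'+i\pi/2)|^2+O(r^\nu)$. By (11), the main term is monotone, with slope of modulus $(g_0/\pi)^2PQ\sin2\vartheta\ge{\rm const}\cdot P$. So the integral of $G$ over any unit interval in $[-h,h]$ is at least ${\rm const}\cdot P^2$, whatever the value of $p^*_\sigma(\theta)$.

Choose the unit interval nearest to $\theta$. If $d_\sigma(\theta)\le1$, then on this interval $\varphi\ge{\rm const}\cdot r^\nu\min(1,e^{L-\sigma\theta})$. The last factor cancels against the denominator in (18). Thus (19) holds with $t=r^{C\nu}$, and $\|(1+N)^{-1}\|\lesssim1$. The map
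$$f\mapsto(1+N)^{-1}\big[\mathcal T(\tilde\zeta+f)-\tilde\zeta+Nf\big]$$
is then a contraction of the ball $\|f\|_\infty\le r^\kappa$. Its fixed point gives a solution with
$$\|\zeta-\tilde\zeta\|_\infty\lesssim r^{2\kappa}.\tag{20}$$
In particular (17) holds in this sector too.

**The energy.** Put $\Delta=\epsilon-\tilde\epsilon=-\varphi*J(\ell(\epsilon)-\tilde m)$. Differentiating (15) gives $d=D\tilde\epsilon+\varphi*JD\tilde m$. Since $\varphi$ is even and $\tilde m=\ell(\tilde\epsilon)-\tilde\rho$,
$$\langle d,\ell(\epsilon)-\tilde m\rangle=\langle D\tilde\epsilon,\tilde\rho\rangle+\langle D\tilde\epsilon,\ \ell(\epsilon)-\ell(\tilde\epsilon)-\ell'(\tilde\epsilon)\Delta\rangle+\langle D\tilde\rho,\Delta\rangle.\tag{21}$$
The double integral used here converges absolutely. Indeed, the $\sigma$ components of $D\tilde m$ and $\ell(\epsilon)-\tilde m$ are bounded and decay rapidly as $\sigma\theta\to-\infty$.

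By (17) and (20), the Taylor remainder in (21) is $\lesssim r^{4\kappa}\min(1,e^{-\tilde\epsilon})$. In the R sector this uses $|\ell''|=e^{-\epsilon}/H(\epsilon)^2$ and $\Delta\lesssim r^{2\kappa}H(\tilde\epsilon)$. By (B), $\int|D\tilde\epsilon|\min(1,e^{-\tilde\epsilon})\lesssim1$. The last two terms of (21) are therefore $\lesssim r^{4\kappa}$, and it remains to compute $\langle D\tilde\epsilon,\tilde\rho\rangle$.

For this we use the antisymmetric form
$$\Omega(f_1,f_2)(\theta)=\sum_{s=\pm i\pi a/2}\ \sum_{t=\pm i\pi/2}\int_{\theta-s-t}^\theta f_1(\theta'+s)\cdot Jf_2(\theta'+t)\,d\theta',$$
whose derivative is
$$\partial_\theta\Omega(f_1,f_2)=m[f_1]\cdot\epsilon[f_2]-\epsilon[f_1]\cdot m[f_2].$$
It is constant when both arguments solve (12). We can evaluate such constants at $\theta\to i\infty$, where $g(P,\lambda)$ dominates $g(-P,\lambda)$. Up to exponentially small terms, $Dx^0$ is then linear in $\theta$, and
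$$\delta^1_\sigma=\sigma(b\lambda_0/2)^\kappa\tau(P)e^{\kappa\theta},\qquad\bar\delta^1_\sigma=-\sigma(b\lambda_0/2)^\kappa\tau(-P)e^{-\kappa\theta}.$$
Thus $\Omega(\delta^1,Dx^0)$ has the asymptotic form $e^{\kappa\theta}(c_1\theta+c_2)$, which can tend to a constant only if it vanishes. For the two tails we use
$$\sum_{s,t}(s+t)e^{\kappa(s-t)}=\frac{2\pi}\kappa\sin\pi b^2.$$
Since $b\lambda_0/2=Br/(16\sin\pi B)$, the results are
$$\Omega(\delta^1,Dx^0)=0,\qquad\Omega(\delta^1,\bar\delta^1)=\frac{\pi^2}3\Psi.\tag{22}$$

Let $F$ be an $r$-dependent family with $\rho[F]=0$, and let $f$ be any small perturbation. Define
$$\Lambda=\sum_\sigma\int_0^{\epsilon[f]_\sigma}\big(\ell(\epsilon[F]_\sigma+t)-\ell(\epsilon[F]_\sigma)\big)dt-\tfrac12\,\epsilon[f]\cdot m[f].$$
Differentiating, and using $Dm[F]=\ell'(\epsilon[F])D\epsilon[F]$, we find
$$D\epsilon[F+f]\cdot\rho[F+f]=D\Lambda-\partial_\theta\,\Omega(f,\ DF+\tfrac12Df).\tag{23}$$
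Moreover, $\Lambda$ equals $\frac12\epsilon[f]\cdot\rho[F+f]$ plus the error of the trapezoidal rule for its integral. That error is cubic in $f$.

Apply (23) with $F+f=\tilde x$, taking $F=x$ on $\theta>0$ and $F=\bar x$ on $\theta<0$. By (13) and (14), the integrals of $D\Lambda$ are $\lesssim r^{3\kappa}$. The boundary terms at infinity vanish, by (B) and the Gaussian decay of $f$, after the term containing $\partial_\theta F$ is integrated by parts inside $\Omega$. Near $\theta=0$ the Cauchy integrals are smaller than any power of $r$. Hence
$$\langle D\tilde\epsilon,\tilde\rho\rangle+\big[D\Omega(\delta,\bar\delta)+E(\delta)-E(\bar\delta)\big]_{\theta=0}\lesssim r^{3\kappa},\qquad E(f)\equiv\Omega(f,Dx^0+\tfrac12Df).\tag{24}$$

Apply (23) once more, with $F=x^0$ and $f=\delta$. Its left side now vanishes, so $E(\delta)$ changes by $\lesssim r^{3\kappa}$ between $\theta=-h$ and $\theta=0$. At $\theta=-h$ we have $re^\theta\lesssim r^2$, and (13) and (22) give $E(\delta)\lesssim r^4$. The mirror argument bounds $E(\bar\delta)$.

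Finally, replacing the tails in $D\Omega(\delta,\bar\delta)$ at $\theta=0$ by $\delta^1$ and $\bar\delta^1$ makes an error $\lesssim r^{\kappa+2}$. Since $\kappa+2\le\min(3\kappa,4)$, Eqs. (21), (22) and (24) give
$$c_{\rm eff}-\frac3{\pi^2}\langle d,\tilde m\rangle+D\Psi\lesssim r^{\kappa+2}.$$
Together with (16) this proves the Theorem, because $\nu$ is arbitrarily small. $\square$

**Comparison with perturbation theory.** Using the mass-coupling relation (3) and the complex beta integral, Eq. (7) can be rewritten for $b<1$ as
$$\Psi=\frac{12\pi}\kappa\mu^2b^4\Big(\frac R{2\pi}\Big)^{2\kappa}\int d^2z\,|z|^{2ibP-\kappa}|1-z|^{2b^2-2}\times\begin{cases}1&\text{(NS)}\\|1+z|^2/(4|z|)&\text{(R)},\end{cases}$$
with the R integral defined by analytic continuation. This is the Coulomb-gas integral for the pair $\psi\bar\psi e^{\pm b\phi}$ in a state of momentum $P$. The extra factor in the second line comes from the Ramond fermion propagator. The TBA thus produces the structure expected from the Lagrangian, which was not used in the proof.

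**The sinh-Gordon model.** The argument also applies to the one-component equation (1) with $J=1$, $\eta=1$ and $d=r\cosh\theta$. Use the NS system with $w^2=\alpha^2+\beta^2$, which is the equation of [6]. Properties (A) and (D) have the same proofs. There is no cross term in the potential, so (C) holds with $X^1=0$.

For (B), put $\omega^2=e^{2by}+e^{-2y/b}$ and
$$I(s)=\int\omega^{-s}dy=\frac{\Gamma(sB/2)\,\Gamma(s(1-B)/2)}{2Q\,\Gamma(s/2)}.$$
The continued value $I(-1)$ is the finite part of $\int\omega$. There is no turning point, and $\int\omega'^2/\omega^3=\frac23I(1)$. Hence (8) gives
$$\ln X=I(-1)\lambda+\frac{(\frac16-P^2)I(1)}{2\lambda}+O(\lambda^{-2}),\qquad I(1)I(-1)=-\frac\pi{\sin\pi B}.$$
Matching the driving term requires
$$\lambda_0=-\frac r{4I(-1)\sin\pi B}=\frac{rQ}{2\pi^{3/2}}\,\Gamma\Big(1+\frac B2\Big)\Gamma\Big(\frac{3-B}2\Big).$$
The NS analysis of this section now applies with $\delta^1=0$ and with $\kappa$ replaced by $2$. If $P$ solves (4) with $j=1$ and this $\lambda_0$, we obtain
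$$c_{\rm eff}^{\rm ShG}=1-6P^2+\frac{3r^2}{4\pi\sin\pi B}+O(r^{4-\nu}).$$
This proves the formula of [1], whose momentum is $P/2$, together with its bulk term.

In summary, the UV behaviour conjectured in [2] follows from the TBA equations for every coupling and in both sectors. For $b\ne1$ the leading deviation from it is $-r\,d\Psi/dr$, with $\Psi$ given by (7). At $b=1$ we have shown that the deviation is $O(r^{4-\nu})$, but we have not computed its leading term.
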